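\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}

\title{Topology-preserving thinning of three-dimensional images is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that it is NP-complete to decide whether a binary image in $\Z^3$ can be reduced to one voxel by deleting simple voxels, for each of the four standard adjacency conventions. The problem stays hard for well-composed topological balls with only $13$ slices. For such images with $N$ voxels, it is NP-hard even to tell whether all voxels but one, or only $O(\sqrt N)$ voxels, can be deleted. Deciding whether a solid box can be thinned to a prescribed ball is NP-complete as well.
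\end{abstract}

\section{Introduction}

Thinning is a basic operation of image analysis~\cite{KR89}. One starts with a finite set of voxels and repeatedly deletes a \emph{simple} voxel, that is, one whose deletion does not change the topology of the set in its $3\times3\times3$ neighborhood. In the plane, a connected image without holes is reduced to one pixel whatever order is used~\cite{Ros70}. In space this fails. A voxel model of Bing's house~\cite{Bin64} is contractible and has no simple voxel, and a poor order of deletions can end in such a model~\cite{PCB07,PCB08}.

The natural problem is therefore to find a good order whenever one exists. We show that this cannot be done in polynomial time unless $\mathrm P=\mathrm{NP}$. All our theorems hold for each of the adjacency conventions $(26,6)$, $(6,26)$, $(18,6)$ and $(6,18)$; definitions are in Section~\ref{s:prelim}.

\begin{theorem}\label{t:main}
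Deciding whether a finite image in $\Z^3$ can be thinned to a single voxel is NP-complete.
\end{theorem}

A list of deletions is a certificate that can be checked locally, so only hardness is at issue. We obtain it with a very large gap, and for images with no topological complications.

\begin{theorem}\label{t:gap}
There is a constant $c$ for which it is NP-hard to distinguish the following two cases for an image $X$ with $N$ voxels:
\begin{enumerate}
\item $X$ can be thinned to a single voxel;
\item no thinning of $X$ deletes more than $c\sqrt N$ voxels.
\end{enumerate}
This holds even if $X$ is well-composed, is homeomorphic to a ball, and lies in $13$ consecutive horizontal slices.
\end{theorem}

Thus, for every $\varepsilon>0$, the size of a smallest skeleton is NP-hard to approximate within a factor $(1-\varepsilon)N$. The factor $N$ is achieved by deleting nothing.

\heading{Previous work.}
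Thinning in the plane is described completely by the results of Rosenfeld~\cite{Ros70} and Ronse~\cite{Ron86}. In space, Passat, Couprie and Bertrand~\cite{PCB07,PCB08} studied images on which thinning stops too early.

The known hardness results concern the analogous operation on simplicial complexes. Malgouyres and Franc\'es~\cite{MF08} proved that collapsing a $3$-complex to a graph is NP-complete. Tancer~\cite{Tan16} proved the same for collapsing to a point, and Paolini~\cite{Pao17} settled the other dimensions. The closest result is due to Pat\'ak and Tancer~\cite{PT22}: collapsibility is NP-hard for complexes embeddable in $\R^3$, and shellability is NP-hard for triangulated $3$-balls. To our knowledge, the complexity of thinning in $\Z^3$ has remained open for all four conventions.

These reductions depend on particular triangulations of their three-dimensional parts, and they do not transfer to voxels by digitization. A digitized solid can be hollowed out in many new ways. Even a digitized $2$-complex with no free edge may have simple voxels along its creases. Pat\'ak and Tancer discuss a similar obstacle to thickening their complexes.

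\heading{Links to segmentation.}
Topology-constrained segmentation deforms a simple initial shape towards a target by changing simple voxels only~\cite{MFB95,HXP03}. For deformations that only shrink the shape, it is hard to tell whether the target is reachable.

\begin{theorem}\label{t:box}
Given a solid rectangular box of voxels and a subset $Y$, deciding whether the box can be thinned to $Y$ is NP-complete, even if $Y$ is well-composed and homeomorphic to a ball.
\end{theorem}

\heading{Links to collapsibility.}
Images are also often simplified as cubical complexes. Our construction gives the counterpart of the collapsibility result of~\cite{PT22} in this rigid setting.

\begin{corollary}\label{c:cubical}
Collapsibility is NP-complete for contractible subcomplexes of the cubical grid of $\R^3$.
\end{corollary}

\section{Preliminaries}\label{s:prelim}

\heading{Images.}
A \emph{voxel} is a point of $\Z^3$. An \emph{image} is a set $X$ of voxels, and $\Z^3\setminus X$ is its \emph{background}. Input images are finite and are given as lists. We write $N(p)$ for the $3\times3\times3$ block centered at $p$. A voxel of $N(p)\setminus\{p\}$ is \emph{$6$-}, \emph{$18$-} or \emph{$26$-adjacent} to $p$ if it differs from $p$ in at most one, two or three coordinates, respectively. The $6$-adjacent voxels are the \emph{face-neighbors} of $p$. Under the convention $(a,b)$, the image carries $a$-adjacency and the background carries $b$-adjacency.

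The \emph{body} of $X$ is the union of the closed unit cubes centered at its voxels. Topological statements about $X$ refer to its body. An image is \emph{well-composed} if it meets no axis-parallel $2\times2$ square in exactly a diagonal pair, and if neither it nor its background meets a $2\times2\times2$ block in exactly an antipodal pair. The body is then a $3$-manifold with boundary~\cite{Lat97}.

\heading{Simple voxels.}
We use the standard description by Bertrand~\cite{Ber94}. For a set $S$ with $p\notin S$, let $G_a(p,S)$ consist of the voxels of $S\cap N(p)$ reachable from $p$ by an $a$-path of at most $r$ steps in $(S\cap N(p))\cup\{p\}$. Here $r=1$ for $a=26$ and $r=2$ for $a=18$. For $a=6$ we take $r=2$ if it is paired with $26$, and $r=3$ if it is paired with $18$.

A voxel $p\in X$ is \emph{simple} if $G_a(p,X\setminus\{p\})$ is nonempty and $a$-connected, and $G_b(p,\Z^3\setminus X)$ is nonempty and $b$-connected. A \emph{thinning} is a sequence of deletions of voxels, each simple at the time of its deletion. Our impossibility arguments use only the following consequence of the definition.

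\begin{itemize}
\item[(S)] A simple voxel $p$ has a $b$-neighbor in the background, and any two such neighbors are joined by a $b$-path in the background inside $N(p)$.
\end{itemize}

\heading{Cubical complexes.}
For $x,y,z\in\Z$, the \emph{cube} $[x,y,z]$ is the cube of side $2$ centered at $(2x,2y,2z)$. It lies over the \emph{tile} $(x,y)$, at \emph{level} $z$. The positive coordinate directions are east, north and up. Cubes and their squares, edges and vertices are \emph{cells}. Taking centers is a bijection from cells to voxels, as in the Khalimsky grid~\cite{KKM90}, and we identify a cell with its center. In this way every subcomplex $K$ of the grid is also an image, denoted by $X(K)$.

If $\tau$ is the only cell of $K$ having $\sigma$ as a proper face, then removing $\sigma$ and $\tau$ is a \emph{collapse through} $\sigma$. A complex is \emph{collapsible} if collapses reduce it to a vertex.

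\begin{lemma}\label{l:ball}
The image $X(K)$ is well-composed, and its body deformation retracts onto $K$. A finite well-composed image with acyclic body is a ball.
\end{lemma}

\begin{proof}
The cells in a $2\times2$ square or a $2\times2\times2$ block form a Boolean lattice under inclusion, and those of $K$ form a down-set. None of the forbidden patterns is a down-set. The body is $K+[-\frac12,\frac12]^3$, and shrinking the intervals of length $1$ around the odd integers in each coordinate retracts it onto $K$.

A compact acyclic polyhedral $3$-manifold in $\R^3$ has a $2$-sphere as its boundary, by duality. It is therefore a ball by Alexander's theorem; see~\cite{Moi77}.
\end{proof}

\begin{lemma}\label{l:simulate}
If $K$ collapses to $L$, then $X(K)$ can be thinned to $X(L)$ under all four conventions.
\end{lemma}

\begin{proof}
Call the \emph{components} of $d\in\{-1,0,1\}^3$ the signed unit vectors along distinct axes that sum to $d$. Let $p\notin S$, and suppose that for some signed unit vector $w$:
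\begin{enumerate}
\item[(i)] $p+w\in S$, and every other face-neighbor $p+u\in S$ satisfies $u\perp w$ and $p+u+w\in S$;
\item[(ii)] whenever $p+d\in S\cap N(p)$, some component $u$ of $d$ satisfies $p+u\in S$.
\end{enumerate}
Then $G_a(p,S)$ is nonempty and $a$-connected for every choice of $a$. Indeed, each of its voxels is joined within it to an $a$-neighbor of $p$. By~(ii) this neighbor is equal or $a$-adjacent to a face-neighbor in $S$. By~(i) the face-neighbors in $S$ are connected to each other in $G_a(p,S)$.

Consider a collapse of $\sigma$ and $\tau=\sigma+e$. We delete first $p=\sigma$ and then $p=\tau$. In both steps (i) holds with $w=e$ for the rest of the image and with $w=-e$ for the background. This is because all faces of $\tau$ are in $K$, while no cell properly containing $\sigma$, other than $\tau$, is in $K$.

To check (ii), call a component $u$ \emph{inward} if $p+u$ is a face of $p$, and \emph{outward} otherwise.

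Let $p=\sigma$. If $p+d$ is in the image, then either $d$ has an inward component, which works, or $p+d$ contains $\sigma$ and so $d=e$. If $p+d$ is in the background, it is not a face of $\tau$. So $d$ has an outward component other than $e$, which works.

Let $p=\tau$. If $p+d$ is in the image, it does not contain $\sigma$. So $d$ has an inward component other than $-e$, which works. If $p+d$ is in the background, then either $d$ has an outward component, which works, or $p+d$ is a face of $\tau$ and so $d=-e$.
\end{proof}

\section{Outline of the reduction}\label{s:outline}

We reduce from $2$-colorability of $3$-uniform hypergraphs, which is NP-complete~\cite{Lov73}. The colors are called \emph{up} and \emph{down}, and every triple must contain both. From a hypergraph $H$ we build a cubical complex $K(H)$. A proper coloring will give a collapse of $K(H)$. Without one, almost no voxel of $X(K(H))$ can be deleted.

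The complex is a large flat box with corridors on both sides of its lid. A corridor can be collapsed starting from its door, but the collapse has to wait wherever another corridor passes over it. Each vertex of $H$ has one corridor above the lid and one below, and initially only one of the two can be opened. The upper corridors check that every triple has an up vertex, and the lower ones check that it has a down vertex. The lid can be removed only after both checks succeed.

The general scheme comes from Malgouyres and Franc\'es~\cite{MF08} and Tancer~\cite{Tan16}: choose, verify a conjunction, and then release the unused choices. A triple is checked by three rooms that block one another cyclically, following the idea of Tancer's Bing's house with three rooms. Two ingredients are specific to voxels. First, the color of a vertex is decided by a single voxel, according to the side from which the background reaches it. Second, we exclude unwanted thinnings by labeling the background, so that we never have to list the deletions possible near a gadget.

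\section{Houses and screens}\label{s:tools}

\heading{Houses.}
A \emph{house} is a partition of the cubes into finitely many \emph{solid} cubes and finitely many sets called \emph{rooms}, together with a set of \emph{doors}. A door is a square between cubes of different rooms, and every other such square is a \emph{wall}. A complex \emph{realizes} the house if its cubes are the solid cubes and its squares are the walls and the square faces of solid cubes. No condition is imposed on its edges and vertices.

For rooms $R$ and $S$, an \emph{$R$--$S$ square} is a square between a cube of $R$ and a cube of $S$. Two such squares are \emph{linked} if they share an edge $g$, all four cubes around $g$ belong to $R\cup S$, and no further $R$--$S$ square contains $g$. We say that $R$ \emph{can be merged into} $S$ if every $R$--$S$ square is joined by a chain of links to an $R$--$S$ door.

\begin{lemma}\label{l:merge}
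If $R$ can be merged into $S$, then every realization of the house collapses to a realization of the house in which $R\cup S$ is one room.
\end{lemma}

\begin{proof}
Remove the $R$--$S$ walls in order of their link distance from the doors. Each is linked to a door or to a wall removed earlier. The edge of that link lies in no other remaining square and in no solid cube, so we can collapse through it.
\end{proof}

\heading{Screens.}
A \emph{screen} $s$ consists of the following data:
\begin{itemize}
\item a rectangle of voxels in a plane perpendicular to a coordinate axis; its boundary is the \emph{frame}, and its nonempty interior is the \emph{pane};
\item one of the two open half-spaces of that plane, said to be \emph{behind} $s$;
\item two distinct labels. All other labels are \emph{foreign} to $s$.
\end{itemize}
Let $\pi_s$ exchange the two labels of $s$ and fix the foreign ones. A pair of $26$-adjacent voxels \emph{crosses} $s$ if one is in the pane and the other is behind $s$. We only use families of screens such that no block $N(p)$ meets two panes.

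Fix a convention $(a,b)$. A labeling $\lambda$ of the background is \emph{valid} if:
\begin{itemize}
\item[(V1)] for $b$-adjacent background voxels $u,v$, we have $\lambda(v)=\pi_s(\lambda(u))$ if they cross a screen $s$, and $\lambda(v)=\lambda(u)$ if they cross none;
\item[(V2)] background voxels on the frame of $s$ have labels foreign to $s$.
\end{itemize}
Informally, $\lambda$ is a section of a covering branched along the frames.

\begin{lemma}\label{l:extend}
Let $\lambda$ be valid and let $p$ be simple. If $p$ lies on the frame of a screen $s$, assume that $p$ has a $b$-neighbor in the background whose label is foreign to $s$. Then $\lambda$ extends to a valid labeling after $p$ is deleted.
\end{lemma}

\begin{proof}
If $N(p)$ meets no pane, then $p$ is on no frame and no pair in $N(p)$ crosses a screen. By (S), all background $b$-neighbors of $p$ have the same label, and we give it to $p$.

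Otherwise $N(p)$ meets the pane of exactly one screen $s$. Suppose that $p$ is on its frame. The foreign label in the assumption is fixed by $\pi_s$, so by (S) it is the label of all background $b$-neighbors of $p$. We give it to $p$.

In the remaining case, define $\mu$ on the background voxels $v\in N(p)$ by $\mu(v)=\pi_s(\lambda(v))$ if the pair $p,v$ crosses $s$, and $\mu(v)=\lambda(v)$ otherwise. We claim that $b$-adjacent voxels have the same value of $\mu$. There are three positions for $p$.
\begin{itemize}
\item If $p$ is in front of the plane, no pair in $N(p)$ crosses $s$.
\item If $p$ is in the pane, we have applied $\pi_s$ to the voxels behind $s$. An adjacent pair of which only one member is affected has its other member in the pane or on the frame. The claim follows from (V1) in the first case, and from (V1) and (V2) in the second.
\item If $p$ is behind $s$, we have applied $\pi_s$ to the voxels of the pane. An adjacent pair of which only one member is affected has its other member behind $s$ or on the frame. The claim follows in the same way.
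\end{itemize}
By (S), $\mu$ is constant on the background $b$-neighbors of $p$. Giving $p$ this value yields a valid labeling.
\end{proof}

\section{Construction of the gadgets}\label{s:construction}

Let $H$ have vertices $1,\dots,n$ and triples $e_1,\dots,e_m$, and let $d_i\ge1$ be the degree of $i$. Put
\[
s_1=4,\qquad s_{i+1}=s_i+4d_i+4,\qquad \ell=\max(s_{n+1},4m+8)+2,
\]
and fix an integer $M>\ell$. The numbers $s_i+4,s_i+8,\dots,s_i+4d_i$ are the \emph{ports} of $i$. We assign them bijectively to the triples containing $i$.

We first describe the \emph{upper rooms} by their tiles. An upper room takes levels $1$ and $2$ over each of its tiles, unless the tile is shared with a second room. In that case one room passes \emph{under} and takes level $1$, and the other passes \emph{over} and takes level $2$. Arrows denote straight runs of tiles. Figure~\ref{f:plan} shows a part of the plan.

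\heading{Vertex rooms.}
With $s=s_i$, the room $A_i$ consists of the path
\[
(s,1)\to(s+2,1)\to(s+2,4)\to(s+4d_i,4)
\]
and the tile $(t,5)$ for each port $t$ of $i$. Its door is the west square of $[s,1,1]$.

\heading{Triple rooms.}
Let $t_1<t_2<t_3$ be the ports assigned to $e_j$, with indices taken modulo~$3$. Put $r_1=r_2=4j+6$ and $r_3=4j+8$. For $k=1,2,3$, the room $W_{j,k}$ is the path
\[
(t_k,5)\to(t_k+2,5)\to(t_k+2,r_k)\to(t_{k+1},r_k)\to(t_{k+1},6).
\]
Its door is the west square of $[t_k,5,1]$. At its first tile it passes under a vertex room, and the last tile of $W_{j,k-1}$ lies directly to the north.

The three rooms of one triple are disjoint. For $j<j'$, a room of $e_j$ can meet a room of $e_{j'}$ only where a west--east run of the former crosses a south--north run of the latter. There the room of $e_j$ passes over.

\heading{Collector and collar.}
The \emph{collector} $P$ consists of the path
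\[
(s_{n+1},8)\to(0,8)\to(0,0)
\]
and the \emph{fingers} $(s_i,8)\to(s_i,0)$ for $i=1,\dots,n$. Its door is the east square of $[s_{n+1},8,1]$. It passes under all triple rooms in row $8$, and over $A_i$ at $(s_i,1)$. The \emph{collar} $C$ has the single tile $(0,6)$ and passes under $P$. Its door is the west square of $[0,6,1]$.

No other tiles are shared, and no two shared tiles are adjacent. The tiles of each upper room form a tree under side adjacency.

\begin{figure}[t]
\begin{verbatim}
          9    .  .  .  .  .  .  .  .  V  .  W  .  .
          8    P  P  P  P  P  P  P  P  *  P  *  P  P
          7    P  .  .  .  P  .  .  .  V  .  W  .  .
          6    *  .  .  .  P  .  .  .  V  .  W  .  .
          5    P  .  .  .  P  .  .  .  *  W  W  .  .
          4    P  .  .  .  P  .  A  A  A  .  .  .  .
          3    P  .  .  .  P  .  A  .  .  .  .  .  .
          2    P  .  .  .  P  .  A  .  .  .  .  .  .
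          1    P  .  .  .  *  A  A  .  .  .  .  .  .
          0    P  .  .  .  P  .  .  .  .  .  .  .  .

               0  1  2  3  4  5  6  7  8  9 10 11 12
\end{verbatim}
\caption{The plan near vertex $1$ when it has the single port $8$. The triple room {\tt W} starts at this port, and its predecessor {\tt V} ends there. Stars mark shared tiles.}
\label{f:plan}
\end{figure}

\heading{Lower rooms, beam and basement.}
The \emph{lower rooms} and their doors are the images of the upper ones under the half-turn $\rho(x,y,z)=(x,-y,-z)$. We write $P^-$ for the lower collector.

The cubes $[x,y,0]$ with $|x|\le M$ and $|y|\le1$, other than $[0,0,0]$, are solid and form the \emph{beam}. The beam cube $p_i=[s_i,0,0]$ is the \emph{pivot} of $i$. It lies between a finger of $P$ and a finger of $P^-$. We add $[0,0,0]$ to $P$ and make its bottom square a door, the \emph{hatch}, which leads into $P^-$.

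The \emph{basement} $U$ consists of the remaining cubes with $|x|,|y|\le M$ that satisfy either $-3\le z\le-1$, or $z=0$ and $y\ge2$. All other cubes form the \emph{outside} $O$. Within the region $|x|,|y|\le M$, $|z|\le3$, the half-turn exchanges $O$ and $U$.

Let $K=K(H)$ consist of all faces of solid cubes, walls and doors, except the doors themselves. Put $X=X(K)$, and let $B$ be its background. The cells of $B$ are the doors and the cells interior to a room. The image has $\Theta(M^2)$ voxels, all in the slices $-7\le z\le5$.

\begin{lemma}\label{l:acyclic}
The complex $K$ is acyclic. Hence $X$ is a well-composed ball and $K$ is contractible.
\end{lemma}

\begin{proof}
Work in $S^3$, adding the point at infinity to $O$. The cubes not in $O$ form columns standing on a common rectangle. Their union is contractible, so the interior of $O$ is acyclic by Alexander duality. The cubes of $U$ also form such columns, so its interior is contractible. Every other room is a tree of boxes glued along rectangles, and its interior is contractible too.

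The doors join the upper rooms to $O$, the lower rooms to $U$, and $P$ to $P^-$. They therefore connect the rooms in the pattern of a tree. By Mayer--Vietoris, $S^3\setminus K$ is acyclic, and so is $K$ by duality. Now apply Lemma~\ref{l:ball}.
\end{proof}

\heading{Opening the gadgets.}
Given a coloring of the vertices, we give each beam cube a direction. The cubes with $s_i-1\le x\le s_{i+1}-2$ get the color of $i$, and all others get the direction up. The next two lemmas are proved in Section~\ref{s:sequences}.

\begin{lemma}\label{l:beam}
The complex $K$ collapses to a realization of the house obtained as follows. Every beam cube other than a pivot joins the room directly above or below it, according to its direction. A pivot joins $O$ if its vertex is up, and $U$ if it is down.
\end{lemma}

\begin{lemma}\label{l:rooms}
In the house of Lemma~\ref{l:beam}, if every triple has an up vertex, then all upper rooms can be merged into $O$, one after another. If every triple has a down vertex, then all lower rooms can likewise be merged into $U$. The two sequences do not affect each other.
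\end{lemma}

\heading{Blocking the gadgets.}
From now on we count each door as part of the upper or lower room into which it leads, and the hatch as part of $P^-$.

\begin{lemma}\label{l:screens}
For every triple $e_j$ there are screens lying over the square $|x|,|y|<2\ell$ and a labeling of $B$, valid under all conventions, with these properties.
\begin{enumerate}
\item The cells of $B$ in $O$ have one label $Z_O$. Those in $U$ and in the lower rooms have one label $Z_U\ne Z_O$.
\item The label $Z_U$ is foreign to all screens but one, the collar screen, which lies in the plane $y=12$.
\item Let $q\in X$ lie on the frame of a screen $s$. Then either $q$ is a face-neighbor of a cube in $B$, of level between $-3$ and $3$, whose label is foreign to $s$; or $q$ is the pivot of a vertex of $e_j$ and $s$ is not the collar screen.
\end{enumerate}
The same holds with $O$ and $U$ exchanged, upper and lower exchanged, and $y=-12$ in place of $y=12$.
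\end{lemma}

\begin{proof}
Let $t_1<t_2<t_3$ be the ports of $e_j$, and write $W_k=W_{j,k}$. We use eight screens, each in a vertical plane through the center of a \emph{marked} cube:
\begin{center}
\begin{tabular}{llll}
screen & marked cube & plane & behind\\\hline
vertex screen, for each $i\in e_j$ & $[s_i,1,1]$ & $x=2s_i$ & east\\
triple screen, for $k=1,2,3$ & $[t_k,5,1]$ & $x=2t_k$ & east\\
collector screen & $[t_3+2,8,1]$ & $x=2t_3+4$ & west\\
collar screen & $[0,6,2]$ & $y=12$ & south
\end{tabular}
\end{center}
The following arrays show the cubes met by the four kinds of screen, with the marked cube boxed. The frame is the rectangle through the centers of the outer cubes of the array. In the second array, $i$ is the vertex with port $t_k$.
\[
\begin{array}{r|ccc}
z\backslash y&0&1&2\\\hline
2&P&P&P\\
1&P&\boxed{A_i}&P\\
0&p_i&\text{solid}&U\\
-1&P^-&U&U
\end{array}
\qquad\qquad
\begin{array}{r|ccc}
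z\backslash y&4&5&6\\\hline
2&A_i&A_i&W_{k-1}\\
1&A_i&\boxed{W_k}&W_{k-1}\\
0&U&U&U
\end{array}
\]
\[
\begin{array}{r|ccc}
z\backslash y&7&8&9\\\hline
2&W_3&W_3&W_3\\
1&W_3&\boxed{P}&W_3\\
0&U&U&U
\end{array}
\qquad\qquad
\begin{array}{r|ccc}
z\backslash x&-1&0&1\\\hline
3&O&O&O\\
2&O&\boxed{P}&O\\
1&O&C&O
\end{array}
\]
Any two panes are at distance at least $3$ in some coordinate, so no block $N(p)$ meets both.

The marked cube is the only voxel of $B$ in its pane, and all its edges and vertices are in $K$. Hence exactly one pair in $B$ crosses each screen: the marked cube and its back square.

Two $26$-adjacent voxels of $B$ are faces of a common cell, which is then also in $B$. So a path in $B$ changes rooms only through a door, and inside an upper room it follows the tree of tiles. Each marked cube is the only cube of its room over its tile. Removing the eight crossing pairs from the adjacency graph of $B$ therefore cuts it into nine \emph{zones}:
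\begin{itemize}
\item the parts of the three rooms $A_i$, $i\in e_j$, behind their screens;
\item the parts of the three rooms $W_k$ behind their screens;
\item the part $Z_P$ of $P$ between the collector and collar screens, with the fingers attached there;
\item the zone $Z_U$, consisting of $U$, the lower rooms, and the part of $P$ between the collar screen and the hatch;
\item the rest, $Z_O$.
\end{itemize}
Label every voxel by its zone, and give every screen the two zones it separates. This gives (V1) and items 1 and~2.

We now read off the zones of the nonsolid outer cubes.
\begin{itemize}
\item A vertex screen separates $Z_O$ from the zone of $A_i$. Its outer cubes are in $Z_P$ or $Z_U$; here we use $0<s_i<t_3+2$.
\item A triple screen separates $Z_O$ from the zone of $W_k$. Its outer cubes are in $Z_U$ or in the zones of $A_i$ and $W_{k-1}$.
\item The collector screen separates $Z_O$ from $Z_P$. Its outer cubes are in $Z_U$ or in the zone of $W_3$.
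\item The collar screen separates $Z_P$ from $Z_U$. Its outer cubes are in $Z_O$.
\end{itemize}
All these zones are foreign to the screen in question. A frame consists of the outer cubes and the squares between consecutive ones. Each such square is a face-neighbor of a nonsolid outer cube, and it is in the zone of that cube if it belongs to $B$. This proves (V2) and item~3.

For the last assertion, apply $\rho$ to the screens and repeat the argument.
\end{proof}

\section{Thinning of $X(K(H))$}\label{s:proof}

\heading{Colorable hypergraphs.}
Suppose that $H$ has a proper coloring. We show that $K$ collapses to any prescribed vertex. By Lemma~\ref{l:simulate}, $X$ can then be thinned to one voxel.

\heading{Step 1.} Dissolve the beam by Lemma~\ref{l:beam}.

\heading{Step 2.} Merge the upper rooms into $O$ and the lower rooms into $U$, by Lemmas~\ref{l:rooms} and~\ref{l:merge}.

\heading{Step 3.} Only $O$ and $U$ remain, and the hatch is a door between them. Over each tile with $|x|,|y|\le M$, the room $U$ occupies the levels from $-3$ to $-1$, or from $-3$ to $0$. The top squares of adjacent columns are linked through horizontal edges, directly or by way of one vertical square. Every vertical $O$--$U$ square is linked upwards to the top of its column. The bottom squares are linked to each other and to the outer sides. So $U$ can be merged into $O$.

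\heading{Step 4.} No square or cube is left. The remaining graph is acyclic by Lemma~\ref{l:acyclic}, so it is a tree and collapses to any of its vertices.

\heading{Non-colorable hypergraphs.}
Call a voxel of $X$ \emph{plain} if it does not lie over the square $|x|,|y|\le2\ell$, and it has one face-neighbor interior to $O$ and another interior to $U$. Suppose that $H$ has no proper coloring. We show that no thinning deletes a plain voxel.

Fix a convention $(a,b)$ and a thinning of $X$. By (S), each deleted voxel has a $b$-neighbor that is in the background just before the deletion. Choose one as its \emph{parent}, taking it from the initial background $B$ if possible. Following parents leads to a voxel of $B$, called the \emph{root}.

The path from a deleted pivot to its root stays in the region $|y|\le7$. To see this, consider the voxels of $X$ in the planes $y=\pm6$. They lie in the tile rows $\pm3$, which contain no solid cube and no shared tile. Each is a square or an edge parallel to the $y$-axis. A square has a cube of $B$ as a face-neighbor. Among the four cubes around an edge in these rows, two adjacent ones belong to the same room, and the square between them is a face-neighbor in $B$. Hence a path that reaches one of the two planes ends there or one step later.

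Color $i$ \emph{up} if $p_i$ is deleted and its root lies in $O$ or in an upper room. Otherwise color it \emph{down}. Some triple $e_j$ is monochromatic. Assume first that its vertices are down, and take the screens and the labeling of Lemma~\ref{l:screens}.

We extend the labeling along the thinning, one deletion at a time, by Lemma~\ref{l:extend}. By item~3 of Lemma~\ref{l:screens}, the assumption of that lemma needs checking only when a pivot $p_i$ with $i\in e_j$ is deleted. Since $i$ is down, the root of $p_i$ has label $Z_U$. The path from the root to the parent of $p_i$ lies in the current background. It stays in $|y|\le7$, so it does not cross the collar screen, and all other screens fix $Z_U$. By (V1) the parent has label $Z_U$. This label is foreign to the screen whose frame contains $p_i$, as required.

So a valid labeling exists at all times. A plain voxel has face-neighbors labeled $Z_O$ and $Z_U$, and it belongs to no crossing pair. If it were deleted, (V1) would force it to have both labels. Thus it is never deleted.

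If the vertices of $e_j$ are up, their pivots have roots in $O$ or in upper rooms. The same argument then applies to the screens in the last assertion of Lemma~\ref{l:screens}.

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:gap} and Corollary~\ref{c:cubical}]
Take $M=\ell^2$. The image $X$ can be built in polynomial time. It has $N=\Theta(M^2)$ voxels, lies in $13$ slices, and is a well-composed ball by Lemma~\ref{l:acyclic}.

A voxel of $X$ that is not plain lies over the square $|x|,|y|\le2\ell$, in the beam, or on a vertical side of the basement. There are $O(\ell^2+M)=O(\sqrt N)$ such voxels. The two cases above thus give Theorem~\ref{t:gap} and hence Theorem~\ref{t:main}.

If $K$ is collapsible, then $X$ can be thinned to one voxel, so $H$ is colorable. The converse was shown in Steps 1--4. As $K$ is contractible and a sequence of collapses is a certificate, the corollary follows.
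\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:box}]
Let $Q$ be the box of voxels $[-2M-2,2M+2]^2\times[-8,6]$. Its complement $E$ is an infinite subcomplex of the grid, disjoint from $K$. The edge $f=(1,1,-8)$ joins the vertex $v=(1,1,-7)$ of $K$ to a vertex of $E$. Put
\[
K'=K\cup\{f\}\cup E,\qquad Y=\Z^3\setminus X(K')\subseteq Q.
\]
The image $Y$ is well-composed because its background is. Together with the point at infinity, $K'$ is acyclic. So $Y$ is acyclic by Alexander duality, and it is a ball by Lemma~\ref{l:ball}.

The definition of a simple voxel is symmetric in the image and the background. Read backwards, an $(a,b)$-thinning of $Q$ to $Y$ is therefore exactly a $(b,a)$-thinning of $X(K')$ to $E$.

If $H$ is colorable, then $K$ collapses to $v$. These collapses are also valid in $K'$, and one more collapse removes $v$ and $f$. Lemma~\ref{l:simulate} gives the required thinning.

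If $H$ is not colorable, repeat the argument for that case with $Y\subseteq B$ as the initial background and with the labeling restricted to $Y$. The face-neighbors used there for frames, for the planes $y=\pm6$ and for plain voxels all lie in $Q\setminus\{f\}$, and hence in $Y$. The voxel $f$ lies on no frame and in neither plane. Again no plain voxel is deleted, so $E$ is not reached.
\end{proof}

\section{Collapsing sequences}\label{s:sequences}

It remains to verify the links needed for Lemmas~\ref{l:beam} and~\ref{l:rooms}. Collapsing a solid cube through a square that faces a room turns the cube into a one-cube room with that square as its door.

\begin{proof}[Proof of Lemma~\ref{l:beam}]
We treat the cubes other than pivots first, in any order. Let $c$ have direction up, and let $R$ be the room above it. Collapse $c$ through its top square. Any other $c$--$R$ square is a side of $c$, facing a cube $c'\in R$ of level $0$.

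Since $R$ is $O$ or an upper room, $c'$ is a beam cube that went up earlier, or $[0,0,0]$, or an original cube of $O$. In each case the cube above $c'$ is in $R$. The side is thus linked to the door, and $c$ can be merged into $R$. The direction down is symmetric.

Now let $i$ be up and $s=s_i$. The cubes $[s\pm1,0,0]$, $[s,-1,0]$ and $[s\pm1,-1,0]$ have joined $O$. The northern, upper and lower neighbors of $p_i$ belong to $A_i$, $P$ and $P^-$. Collapse $p_i$ through its south square. Its west and east squares are linked to this door through vertical edges, so $p_i$ can be merged into $O$. For a down vertex, apply $\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rooms}]
Merging an upper room into $O$ involves only cubes of that room and of $O$, and the lower merges do not change these. It suffices to treat the upper rooms, since the lower ones are symmetric. We use the following order:
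\begin{enumerate}
\item the rooms $A_i$ of up vertices;
\item for $j=1,\dots,m$, the rooms $W_{j,k},W_{j,k+1},W_{j,k+2}$, where $t_k$ is a port of an up vertex of $e_j$;
\item the collector;
\item the rooms $A_i$ of down vertices, and the collar.
\end{enumerate}

Let $R$ be the room whose turn has come. A tile of $R$ is \emph{covered} if a room not yet merged passes over $R$ there. Only the first tile can be covered, and only for a vertex room in item~1 or a triple room starting at a port of a down vertex. The uncovered tiles therefore form a connected set.

Call a cube of $O$ \emph{exposed} if all cubes above it, up to level $3$, are in $O$. Over an uncovered tile, the cubes of $R$ form an interval of levels with only $O$ above it. A side square of this column that faces an exposed cube is linked upwards, square by square, to the top of the column. The tops of two adjacent uncovered columns are linked directly if they have the same height, and through one side square otherwise. Consequently all squares between uncovered columns of $R$ and exposed cubes lie in one class under links. We call it the \emph{main class}.

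The only cubes of $O$ next to upper rooms that are ever not exposed are the following \emph{pockets}.
\begin{itemize}
\item For an up vertex $i$, the pivot $p_i$, and also $[s_i,1,0]$ and $[s_i,1,1]$ once $A_i$ is merged. These remain pockets until $P$ is merged. Among upper rooms they touch only $A_i$ and $P$.
\item For a port $t$ of a down vertex $i$, the cube $[t,5,1]$, from the merging of its triple room until the merging of $A_i$. The triple room ending at $(t,6)$ has been merged earlier, so the only remaining upper room that it touches is $A_i$.
\end{itemize}
We check that the $R$--$O$ squares at a covered tile, and those facing a pocket, are also in the main class. The door of $R$ is one of the $R$--$O$ squares, so this finishes the proof.

\emph{Vertex room of an up vertex.} Put $s=s_i$. The squares in question are the door, the west square of $[s,1,0]$, and the south square of $[s,1,0]$, which faces the pivot. Consecutive squares in this list are linked, because $[s-1,1,1]$, $[s-1,1,0]$, $[s-1,0,0]$ and $p_i$ are in $O$. The last one is linked to the south square of $[s+1,1,0]$. That square faces the exposed cube $[s+1,0,0]$ and is in the main class.

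\emph{Triple room.} It faces no pocket. If its first tile $(t,5)$ is covered, then it is not the first of the three rooms in item~2, so its predecessor has been merged. The squares at this tile are then the door and the north square of $[t,5,1]$. They are linked because $[t-1,5,1]$, $[t-1,6,1]$ and $[t,6,1]$ are in $O$. The north square is linked to the north square of $[t+1,5,1]$, which is in the main class.

\emph{Collector.} For each up vertex, with $s=s_i$, four squares face pockets: the bottom and north squares of $[s,0,1]$, the bottom square of $[s,1,2]$, and the south square of $[s,2,1]$. In each case, the western neighbors of both the collector's cube and the pocket are exposed cubes of $O$. So the square is linked to the west square of the collector's cube, which is in the main class.

\emph{Vertex room of a down vertex.} At each port $t$, two squares face the pocket: the bottom square of $[t,5,2]$ and the north square of $[t,4,1]$. They are linked to each other. The first is linked to the west square of $[t,5,2]$, since no room uses the tile $(t-1,5)$. That west square is in the main class.

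\emph{Collar.} It is uncovered and faces no pocket.
\end{proof}

\section{Conclusion}\label{s:conclusion}

Finding the best order for thinning is intractable under all four conventions, even approximately and even for flat topological balls. We close with two consequences and two questions.

\heading{Growing from a seed.}
Adding a simple voxel is the reverse of deleting one. By Theorem~\ref{t:main}, it is NP-complete to decide whether an image can be grown from some single voxel by such additions.

\heading{Running time.}
With $M=\ell+1$ the reduction is still correct, and the image has $O(m^2)$ voxels. The standard reduction from 3-SAT to $2$-colorability of $3$-uniform hypergraphs has linear size. By the sparsification lemma~\cite{IPZ01}, an algorithm for the problem in Theorem~\ref{t:main} with running time $2^{o(\sqrt N)}$ would thus refute the Exponential Time Hypothesis.

\heading{Fewer slices.}
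One slice is the planar case. We made no attempt to optimize the number $13$.

\begin{question}
What is the least $h$ for which thinning to one voxel is NP-hard for images with $h$ slices?
\end{question}

\heading{Thick images.}
Our walls are one voxel thick, and the choice of a color relies on the beam being three voxels thick. The proof does not apply to an image that has been magnified.

\begin{question}
Fix $k\ge2$. Is thinning to one voxel NP-hard for images obtained by replacing every voxel with a $k\times k\times k$ block?
\end{question}

\end{document}
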